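\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\P{{\cal P}}
\def\Q{{\cal Q}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\D{{\cal D}}
\def\E{{\cal E}}
\def\L{{\cal L}}
\def\W{{\cal W}}
\def\e{\epsilon}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\adj{{\rm adj}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent{\sl Proof.} }
\def\qed{\hfill$\diamondsuit$\medskip}

\begin{document}

\title{Ruelle resonances of analytic Markov maps\\ at the three intermittency transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We describe the Ruelle resonances of general families of analytic full-branch interval maps in which a fixed point becomes neutral, for each of the three Pomeau--Manneville types of intermittency. At a saddle-node the resonances accumulate on the whole unit circle. In the other two cases they condense on $[0,1]$ and on $[-1,1]$, following an exact quantisation rule and a Weyl law with bounded remainder, and away from the origin only a bounded number of them are non-real or multiple. In all three cases we find the exact asymptotics of the rate of mixing.
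\end{abstract}

\section{Introduction}

The correlations of an analytic expanding map of the interval are governed by its Ruelle resonances, the eigenvalues of the transfer operator on analytic functions \cite{Ru}, \cite{Ma}, \cite{Ba}. When a fixed point becomes neutral the dynamics turns intermittent \cite{PM} and this description fails: Rugh \cite{Rug} proved that the spectrum then contains the segment $[0,1]$. Much less is known about the passage from one regime to the other. Giampieri and Isola \cite{GI} posed the problem for a family of piecewise M\"obius maps joining the tent map to the Farey map, and conjectured that the eigenvalues fill $[0,1]$ in the limit. That family was studied numerically in \cite{BBCI}. Numerical and heuristic results for other families can be found in \cite{KLB} and, for the saddle-node, in \cite{SOM}, where the power spectrum is seen to split into equally spaced sharp lines. To our knowledge there has been no theorem for general families, and none on the exact size of the spectral gap near a saddle-node.

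Here we treat analytic families with any number of full branches and no algebraic structure. We assume that the first return map to the complement of the intermittent branch stays uniformly expanding, and we cover the three generic bifurcations of a fixed point. Let $\e$ be the distance from the transition.
\begin{itemize}
\item At a saddle-node (type I) the resonances accumulate on the entire unit circle. The laminar phases last a time of order $\e^{-1/2}$, but the rate of mixing is much smaller than the inverse of this time. It is asymptotic to $2r_\e\e$, where $r_\e$ is the normalised density of reinjection at the channel.
\item If the multiplier tends to $1$ at an endpoint (type II), the resonances condense on $[0,1]$ and the rate of mixing is asymptotic to $\e$.
\item If the multiplier tends to $-1$ (type III), they condense on $[-1,1]$ and the rate of mixing is asymptotic to $2\e$.
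\end{itemize}
For types II and III we determine the whole limit of the spectrum. There are $R/\e+O(1)$ resonances of modulus at least $e^{-R}$. All but $O(1)$ of them are real and simple, although no self-adjointness is available, and their positions are fixed by the phase of Rugh's determinant along its cut.

Section \ref{pre} defines the families and reduces the problem to an induced operator. Section \ref{sn} is about the saddle-node and leads to Theorem \ref{T1}. In Section \ref{pers} we turn to types II and III. We show that the singular part of the induced operator has rank one, and from this we derive Theorem \ref{T2}.

\section{Preliminaries}\label{pre}

Let $I$ be a compact interval and let $F_\e:I\to I$, $0\le\e\le\e_0$, have $m+1\ge2$ full branches. Thus the inverse branches $\Phi_0,\dots,\Phi_m$ are diffeomorphisms of $I$ onto intervals which tile $I$. We assume that they are real analytic in $(\e,x)\in[0,\e_0]\times I$, and we put
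$$
\Phi=\Phi_0,\qquad K=\Phi_1(I)\cup\dots\cup\Phi_m(I).
$$
The set $K$ has one or two components. The dependence on $\e$ is often suppressed, and a subscript $*$ marks objects at $\e=0$. Throughout, $\e$ is small. The constants $C,c>0$, and those implied by $O(\cdot)$ and $\asymp$, do not depend on $\e$.

The branch $\Phi$ is of one of the following types, with $a>0$.
\begin{enumerate}
\item[I.] $I=[q,1]$ with $q<0$, $\Phi(q)=q$ and $0<\Phi'(q)<1$. The only fixed points of $\Phi_*$ are $q$ and $0$, and near $0$
\be\label{gate}
\Phi(x)=x-\e-ax^2+O(\e^2+\e|x|+|x|^3).
\ee
\item[II.] $I=[0,1]$, $\Phi(0)=0$, $\Phi'(0)=e^{-\e}$ and $\Phi_*(x)=x-ax^2+O(x^3)$. All orbits of $\Phi_*$ in $I$ tend to $0$.
\item[III.] $0$ is interior to $I$, $\Phi(0)=0$, $\Phi'(0)=-e^{-\e}$ and $\Phi_*\circ\Phi_*(x)=x-ax^3+O(x^4)$. All orbits of $\Phi_*$ in $I$ tend to $0$.
\end{enumerate}
Type I is the tangent bifurcation. It also occurs for coverings of the circle, cut at the fixed point $q$. Type II is the form taken by the squared modulus at a subcritical Hopf bifurcation, and type III is the subcritical period doubling. For $\e>0$ all orbits of $\Phi$ tend to one fixed point, whose multiplier we call $\mu$; we have $|\mu|<1$.

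Our standing hypothesis is that the first return map to $K$ is uniformly expanding: for some $\rho<1$ and all small $\e>0$,
\be\tag{H}
|(\Phi_j\circ\Phi^n)'|\le\rho\quad\hbox{on }K,\qquad j\ge1,\ n\ge0 .
\ee

\begin{remark}\rm
Resonances are invariant under analytic conjugacy, so (H) may be checked in any analytic coordinate. By Lemma \ref{dist} below, for a given $\Phi$ it holds as soon as the other branches of $F_\e$ are steep enough. The family of \cite{GI} is of type II with $\e=\log(2-r)$, and it satisfies (H) with $\rho=1/2$.
\end{remark}

\subsection{Resonances}

The transfer operator is $\P=\P_0+\P_1$, where
$$
\P_0f=|\Phi'|\,f\circ\Phi,\qquad \P_1f=\sum_{j\ge1}|\Phi_j'|\,f\circ\Phi_j .
$$
When used as a weight, $|\gamma'|$ stands for the holomorphic function $\pm\gamma'$ which is positive on the real axis.

Fix $\e>0$. A long composition $\Phi_{\bf j}=\Phi_{j_1}\circ\dots\circ\Phi_{j_n}$ contains many nonzero letters or a long run of zeros. Hence, by (H), some iterate of $F_\e$ is uniformly expanding. Let $x_{\bf j}$ be the fixed point of $\Phi_{\bf j}$. By Ruelle's theorem \cite{Ru}, \cite{Ma}, the function
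\be\label{det}
d_\e(z)=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}\sum_{|{\bf j}|=n}\frac{|\Phi'_{\bf j}(x_{\bf j})|}{1-\Phi'_{\bf j}(x_{\bf j})}\Big)
\ee
is entire, and the inverses of its zeros are the nonzero eigenvalues of $\P$ on real analytic functions, with multiplicity. These are the {\sl resonances}. The {\sl spectral gap}
$$
g_\e=-\log\max\{|\lambda|:\lambda\hbox{ is a resonance},\ \lambda\ne1\}
$$
is the optimal exponential rate of decay of correlations for analytic observables.

\subsection{The induced operator}

\begin{lemma}\label{dist}
There is $\eta_0>0$ with the following property. Let $K'$ be a component of $K$, $x\in K'$ and $n\ge0$. Then $|(\Phi^n)'(x)|\asymp|\Phi^n(K')|$, the map $\Phi^n$ is holomorphic on the disc $|y-x|<\eta_0$, and there
$$
\Big|\log\frac{(\Phi^n)'(y)}{(\Phi^n)'(x)}\Big|\le C|y-x| .
$$
\end{lemma}
\proof The intervals $\Phi^k(K')$ have disjoint interiors. So $\log|(\Phi^n)'|$ oscillates on $K'$ by at most $C\sum_k|\Phi^k(K')|\le C$. This gives the first claim, and also $\sum_k|(\Phi^k)'(x)|\le C$.

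Suppose that for all $k<n$ the map $\Phi^k$ is holomorphic on the disc, with $|(\Phi^k)'|\le2|(\Phi^k)'(x)|$. Then $\sum_{k<n}|\Phi^k(y)-\Phi^k(x)|\le C|y-x|$. If $\eta_0$ is small these points stay in the domain of $\Phi$. The chain rule then gives the stated inequality for $n$, which closes the induction. \qed

Fix $\rho<\rho'<1$. Let $U$ be the open $\eta$-neighbourhood of $K_*$ in $\C$ and $U'$ the closed $\rho'\eta$-neighbourhood. Choose $\eta$ small, and then $\e$ small. By (H) and Lemma \ref{dist}, all the maps $\Phi_j\circ\Phi^n$ with $j\ge1$ send $U$ into $U'$. We also fix a disc $V$ centred at $0$ which every $\Phi_j$, $j\ge1$, sends into $U'$.

Let $\cal H$ be the Bergman space of $U$. Restriction to a relatively compact open subset of $U$ is of trace class. Therefore an operator $\cal T$ on $\cal H$ with $\sup_U|{\cal T}h|\le\sup_{U'}|h|$ has trace norm $\|{\cal T}\|_1\le C$. For the same reason, weighted composition operators with symbols $U\to U'$ converge in trace norm when their weights and symbols converge uniformly. We use these two facts without further mention.

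As in \cite{PS}, \cite{Rug}, \cite{GI}, we introduce on $\cal H$ the operators
$$
\Q_n=\P_0^{n-1}\P_1,\qquad \Q(z)=\sum_{n\ge1}z^n\Q_n,
$$
and we set $D_\e(z)=\det(1-\Q(z))$. By Lemma \ref{dist} we have $\|\Q_n\|_1\le C|\Phi^{n-1}(K)|$. So the series converges for $|z|\le1$, and for $|z|<1/|\mu|$ if $\e>0$.

\begin{lemma}\label{fact}
For $\e>0$ we have $d_\e=\Pi_\e D_\e$, where $\Pi_\e(z)=\prod_{k\ge0}(1-z|\mu|\mu^k)$.
\end{lemma}
\proof Let $\gamma$ be a composition of maps $\Phi_j\circ\Phi^n$ with $j\ge1$, and let $x$ be its fixed point. The operator $h\mapsto|\gamma'|\,h\circ\gamma$ has trace $|\gamma'(x)|/(1-\gamma'(x))$ \cite{Ru}. Thus ${\rm tr}\,\Q(z)^k$ is the sum of the inner terms of (\ref{det}), multiplied by $z^{|{\bf j}|}$, over the words which have $k$ nonzero letters and begin with one of them. In a cyclic class of words of length $n$ with $k$ nonzero letters, such words form a proportion $k/n$. So for small $z$ the series $-\sum_k k^{-1}{\rm tr}\,\Q(z)^k$ is the exponent in (\ref{det}) without the words $0\dots0$. These words produce $\Pi_\e$. \qed

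We shall apply the following classical argument to $\Q(z)$ and to its limits. In it $K$ may be replaced by $K_*$.

\begin{lemma}\label{PF}
Let $\Gamma$ be a countable family of holomorphic maps $U\to U'$ with $\sum_\gamma\sup_U|\gamma'|<\infty$. Suppose that each $\gamma$ sends $K$ injectively into one component of $K$, with $0<|\gamma'|\le\rho$ on $K$, and that the images tile $K$ up to a null set. Given numbers $|\theta_\gamma|\le1$, put
$$
\Q^\theta h=\sum_\gamma\theta_\gamma|\gamma'|\,h\circ\gamma .
$$
Then $1$ is an eigenvalue of $\Q^\theta$ if and only if $\theta\equiv1$. In that case it is algebraically simple, the left eigenvector is $\int_K$, and the right eigenvector $\bf h$ with $\int_K{\bf h}=1$ is positive on $K$.
\end{lemma}
\proof The compact operator $\Q^1$ preserves $\int_K$, so it has the eigenvalue $1$. Let $\Q^\theta h=h\ne0$. Then $|h|\le\Q^1|h|$ on $K$, and the two sides have the same integral, so they are equal. The orbit of any point under $\Gamma$ is dense in $K$. Hence a zero of $h$ in $K$ would force $h=0$, and $h$ has no such zero.

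Equality in the triangle inequality now gives $\theta_\gamma\,(h/|h|)\circ\gamma=h/|h|$ for every $\gamma$. Evaluating at the fixed point of $\gamma$ we get $\theta_\gamma=1$, and then $h/|h|$ is constant. Thus every nonzero fixed vector has nonzero integral. This excludes both a second eigenvector and a Jordan block. \qed

In particular, for $\e>0$ the only zero of $d_\e$ in the closed unit disc is $z=1$.

\section{The saddle-node}\label{sn}

In this section the family is of type I. Put $x_n=\Phi^n(1)$, so that $\Phi^{n-1}(K)=[x_n,x_{n-1}]$, and let $\ell_n$ be the length of this interval. Fix a small $x_-<0$ and let $N=N_\e$ be the first $n$ with $x_n\le x_-$. For $1\le n\le N$ write $\langle n\rangle=\min(n,N+1-n)$.

\subsection{The channel and the limiting determinant}

\begin{lemma}\label{chan}
We have $N=\pi/\sqrt{a\e}+O(\log(1/\e))$. For $n\le N$ we have $\ell_n\asymp\langle n\rangle^{-2}$ and $|x_n|\le C/\langle n\rangle$, while $\ell_n\le Ce^{-c(n-N)}$ for $n>N$. Moreover, uniformly in $\e$,
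\be\label{sine}
\ell_n\sim\frac{\pi^2}{aN^2\sin^2(\pi n/N)}\qquad\hbox{as }\langle n\rangle\to\infty .
\ee
\end{lemma}
\proof Put $N_0=\pi/\sqrt{a\e}$ and $x=\sqrt{\e/a}\,\cot(\pi u/N_0)$, with $0<u<N_0$. Then
$$
-\frac{dx}{du}=\e+ax^2=\frac{\pi^2}{aN_0^2\sin^2(\pi u/N_0)},\qquad |x|+\sqrt\e\le\frac{C}{\min(u,N_0-u)} .
$$
By (\ref{gate}), $x-\Phi(x)=(\e+ax^2)(1+O(|x|+\sqrt\e))$. So on $[x_-,-x_-]$ one step of $\Phi$ increases $u$ by $1+O(1/\min(u,N_0-u))$, a number between $1/2$ and $2$. The orbit enters this interval after a bounded number of steps.

Let $u_n$ correspond to $x_n$. Summing forwards from the entrance and backwards from the exit, we find
\begin{align*}
u_n&=n+O(\log(2+n))&&\hbox{if }u_n\le2N_0/3,\\
N_0-u_n&=N-n+O(\log(2+N-n))&&\hbox{if }u_n\ge N_0/3,\ n\le N.
\end{align*}
Comparing the two formulas gives the estimate of $N$. The claims for $n\le N$ follow from $\ell_n=x_{n-1}-\Phi(x_{n-1})$. Finally $\Phi(x)-q\le(1-c)(x-q)$ on $[q,x_-]$, which settles the case $n>N$. \qed

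Call a sequence $\e\to0$ {\sl good} if for each $k\in\Z$ the maps $\Phi^{N+k-1}$ converge uniformly on $U$. By Lemma \ref{dist} and Montel's theorem, every sequence has a good subsequence. The limits $L_k$ are the Lavaurs maps of parabolic implosion \cite{Do}. They satisfy $L_{k+1}=\Phi_*\circ L_k$. By Lemma \ref{chan} the intervals $L_k(K_*)$ tile $(q,0)$, while the intervals $\Phi_*^n(K_*)$ tile $(0,1]$. For $|z|=1$ and $w\in\C$ define
$$
\A(z)=\sum_{n\ge1}z^n\Q_{*,n},\qquad \B(z)h=\sum_{k\in\Z}z^kL_k'\cdot(\P_{*,1}h)\circ L_k,
$$
$$
\D(z,w)=\det\big(1-\A(z)-w\B(z)\big).
$$
The two series converge absolutely in trace norm.

\begin{lemma}\label{lav}
Along a good sequence the following hold.
\begin{enumerate}
\item If $z_\e\to z$ and $z_\e^N\to w\ne0$, then $\Q(z_\e)\to\A(z)+w\B(z)$ in trace norm.
\item Lemma \ref{PF} applies to $\A(z)+w\B(z)$ for $|z|=1$, $|w|\le1$. In this range $\D(z,w)=0$ if and only if $z=w=1$.
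\item For a dense set of $z$ on the unit circle, $\D(z,\cdot)$ has a zero.
\end{enumerate}
\end{lemma}
\proof (1) Split the series $\Q(z_\e)$ at $n=N/2$, and write $n=N+k$ in the second part. The terms converge, and Lemma \ref{chan} provides a summable majorant.

(2) Take for $\Gamma$ the maps $\Phi_{*,j}\circ\Phi_*^{n-1}$ and $\Phi_{*,j}\circ L_k$, $j\ge1$, with coefficients $z^n$ and $wz^k$.

(3) By (2) the operator $1-\A(z)$ is invertible. Hence $\D(z,w)=\D(z,0)\prod_i(1-w\nu_i)$, where the $\nu_i$ are the eigenvalues of $(1-\A(z))^{-1}\B(z)$. So $\D(z,\cdot)$ has a zero unless it is constant. The continuous function $\D(z,1)-\D(z,0)$ does not vanish at $z=1$. It is therefore enough to show that $\A$ and $\B$ are real analytic on the circle minus $\{1\}$.

For this we follow Rugh. A germ $\varphi(x)=x-ax^2+O(x^3)$ has an inverse Fatou coordinate $X$ on a half-plane $\Re w\ge A$, with
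$$
\varphi(X(w))=X(w+1),\qquad X(w)\sim1/(aw),\qquad X'(w)=O(|w|^{-2})
$$
\cite[Lemma 2.1]{Rug}. Take $\varphi=\Phi_*$. The set $\Phi_*^n(U)$ has diameter $O(n^{-2})$ and contains a point asymptotic to $1/(an)$. So for a large $n$, Rouch\'e's theorem gives $\Phi_*^n=X\circ W$ on $U$, with $W$ and $W'$ bounded and $\Re W\ge A+1$.

The function $G=X'\cdot(\P_{*,1}h)\circ X$ is the Laplace transform of a function $\hat G$ with $|\hat G(s)|\le Ce^{As}\sup_{U'}|h|$. Hence
$$
\sum_{k\ge0}z^k\Q_{*,n+k+1}h=W'\sum_{k\ge0}z^kG(W+k)=W'\int_0^\infty\frac{\hat G(s)e^{-sW}}{1-ze^{-s}}\,ds .
$$
This is holomorphic for $z\notin[1,\infty)$, which proves the claim for $\A$. The tail $k\to-\infty$ of $\B$ is treated in the same way, using the germ $-\Phi_*^{-1}(-x)$, the maps $-L_k$ and the variable $1/z$. The terms of the tail $k\to+\infty$ decay exponentially. \qed

\subsection{The spectrum near the unit circle}

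Let $e_\e$ be the invariant density of $F_\e$. The function $J=\P_1e_\e$ is the density with which orbits leaving $K$ are reinjected into $I$. Those which land in $(q,0)$ have to cross the channel. We put
$$
r_\e=J(0)\Big/\int_q^0J(x)\,dx .
$$

\begin{theorem}\label{T1}
Let the family be of type I and satisfy {\rm(H)}. Then $r_\e\asymp1$, and there is $\kappa>0$ such that the following hold for small $\e>0$.
\begin{enumerate}
\item There are simple resonances $\lambda_k=\overline{\lambda_{-k}}$, $|k|\le\kappa/\sqrt\e$, with $\lambda_0=1$ and
$$
\log|\lambda_k|\sim-2r_\e\,\e\,|k|,\qquad \arg\lambda_k\sim2k\sqrt{a\e},
$$
uniformly as $|k|\sqrt\e\to0$ with $k\ne0$. All other resonances have modulus at most $1-c\sqrt\e$.
\item The spectral gap satisfies $g_\e\sim2r_\e\,\e$.
\item For each arc of the unit circle there is $C$ such that at least $1/(C\sqrt\e)$ resonances have $|\lambda|\ge1-C\sqrt\e$ and $\lambda/|\lambda|$ in the arc. In particular the resonances accumulate at every point of the circle.
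\end{enumerate}
\end{theorem}
\proof Here $\mu=\Phi'(q)$ stays away from $1$. So $d_\e$ and $D_\e$ have the same zeros in a fixed neighbourhood of the closed unit disc.

{\sl Uniform perturbation theory.} Along a good sequence $\Q(1)$ converges to an operator to which Lemma \ref{PF} applies. Every sequence has a good subsequence, so we obtain the following bounds uniformly in $\e$. The eigenvector $\bf h$ of $\Q(1)$ is bounded in $\cal H$, and ${\bf h}\ge c$ on $K$. The eigenvalue $1$ is at distance at least $c$ from the rest of the spectrum, and its reduced resolvent is bounded. Thus for $\|{\cal T}\|_1\le c$ the operator $\Q(1)+{\cal T}$ has a single eigenvalue near $1$. It is simple, depends holomorphically on $\cal T$, and satisfies
\be\label{pert}
\Lambda=1+\int_K{\cal T}{\bf h}+O(\|{\cal T}\|_1^2).
\ee
The derivative of the remainder is $O(\|{\cal T}\|_1)$. Moreover $\det(1-\Q(1)-{\cal T})$ equals $1-\Lambda$ times a nonvanishing holomorphic function.

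The density $\sum_{n\ge0}\P_0^n\P_1{\bf h}$ is invariant and equals $\bf h$ on $K$. So we may normalise $J=\P_1{\bf h}$. Then $J\asymp1$ on $I$ and $J'$ is bounded, whence $r_\e\asymp1$. Put
$$
P=\int_q^0J,\qquad p_n=\int_K\Q_n{\bf h}=\int_{x_n}^{x_{n-1}}J .
$$

{\sl The zeros near $1$.} Let $z=\exp((2\pi ik+s)/N)$ with $|k|\le\kappa/\sqrt\e$ and $|s|\le\kappa'$, and let ${\cal T}=\Q(z)-\Q(1)$. Set $\sigma_k=(|k|/N)\log(N/|k|)$ and $\sigma_0=0$. The factor $e^{2\pi ikn/N}$ depends only on $n$ modulo $N$. Therefore Lemma \ref{chan} gives
$$
\|{\cal T}\|_1\le C\sum_n\ell_n|z^n-1|\le C(|s|+\sigma_k),\qquad \|\partial_s{\cal T}\|_1\le C .
$$
It also gives $\sum_np_n\,n/N=P+O(N^{-1}\log N)$, since $x_{\lfloor N/2\rfloor}=O(1/N)$. By (\ref{pert}),
\begin{align*}
\Lambda|_{s=0}&=1+\sum_np_n(e^{2\pi ikn/N}-1)+O(\sigma_k^2)=1+O(\sigma_k),\\
\partial_s\Lambda&=P+O(|s|+\sigma_k+N^{-1}\log N).
\end{align*}
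Choose $\kappa'$ small and then $\kappa$ small. By Rouch\'e's theorem, $\Lambda-1$ has exactly one zero $s_k$ in $|s|\le\kappa'$. It is simple, and $s_k=O(\sigma_k)$. For $k\ne0$ we have $N^{-1}\log N\le\sigma_k$, so that
$$
P\,\Re s_k=2\sum_np_n\sin^2(\pi kn/N)+O(\sigma_k^2).
$$
We compare this sum with Fej\'er's identity
$$
\sum_{n=1}^{N-1}\frac{\sin^2(\pi kn/N)}{\sin^2(\pi n/N)}=|k|(N-|k|).
$$
Fix $M$. The terms with $\langle n\rangle\le M$ or $n>N$ contribute $O(Mk^2/N^2)$ to $\sum_np_n\sin^2(\pi kn/N)$. The terms with $\langle n\rangle\le M$ contribute the same order to Fej\'er's sum divided by $N^2$. In the remaining terms, $p_n$ equals $J(0)$ times the right side of (\ref{sine}), with a relative error which tends to $0$ as $M\to\infty$. Since $\sigma_k^2=o(|k|/N)$, we conclude that
$$
\Re s_k\sim\frac{2\pi^2J(0)}{aP}\,\frac{|k|}{N}\qquad\hbox{as }|k|/N\to0 .
$$
Define $\lambda_k=\exp((2\pi ik-\overline{s_k})/N)$. It is a simple resonance, because $d_\e$ is real. As $\pi^2/(aN^2)\sim\e$, it has the stated asymptotics.

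{\sl The other zeros.} Suppose that $D_\e(z)=0$ and $1\le|z|\le e^{c/N}$. If $c$ is small enough, then $(z,z^N)$ is as close to $(1,1)$ as we wish. Otherwise a good sequence would produce a zero of $\D$ on the torus other than $(1,1)$, against Lemma \ref{lav}. So $z$ is one of the zeros just found, and (1) is proved. We may take $\kappa$ so small that the relative error in $\log|\lambda_k|$ is below $1/4$. Then $\lambda_{\pm1}$ are the largest resonances after $1$, which gives (2).

{\sl Accumulation on the circle.} If (3) failed, the number of resonances over some arc with $|\lambda|\ge1-C\sqrt\e$ would be $o(N)$ for every fixed $C$, along a good sequence. By Lemma \ref{lav} there is a zero $(z_0,w_0)$ of $\D$ with $z_0$ interior to the arc and $w_0\ne0$. Choose a closed disc $\Delta\not\ni0$ centred at $w_0$ such that $\D(z_0,\cdot)\ne0$ on $\partial\Delta$.

At least $cN$ branches of $w^{1/N}$ on $\Delta$ take their values in a small fixed neighbourhood of $z_0$. For each of them, Lemma \ref{lav}(1) and the continuity of $\D$ give
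$$
|D_\e(w^{1/N})-\D(z_0,w)|<|\D(z_0,w)|\qquad\hbox{on }\partial\Delta .
$$
By Rouch\'e's theorem each branch yields a zero $z$ of $D_\e$ with $|z|=1+O(1/N)$. These zeros are distinct, and the numbers $1/\bar z$ are resonances over the arc. This is a contradiction. \qed

\begin{remark}\rm
The resonances of an expanding Blaschke product on the circle are the powers of one number $\nu$ and of $\bar\nu$ \cite{BJS}. This agrees with the linear dependence on $k$ in Theorem \ref{T1}. If $\nu=\lambda_1$ behaves as in that theorem, its powers become dense in the closed unit disc. We do not know whether the resonances fill the disc for every family of type I.
\end{remark}

\section{Persistent fixed points}\label{pers}

From now on the family is of type II, and we put $p=1$, or of type III, and we put $p=2$. Let
$$
\omega=(-1)^{p-1},\qquad\delta=p\e,\qquad T=2\pi i/\delta,\qquad\tau=1+(p-1)T .
$$
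Then $\mu=\omega e^{-\e}=e^{-\e\tau}$. The letter $\chi$ denotes a sign in $\{1,\omega\}$. The zeros of $\Pi_\e$ are simple, and they are the points $\chi e^s$ with $s$ in
$$
S_\chi=\{s_\chi+k\delta:k\ge0\},\qquad s_+=\e,\quad s_-=2\e .
$$
Let $\Sigma=[0,1]$ if $p=1$ and $\Sigma=[-1,1]$ if $p=2$. Let $\Omega$ be the slit plane obtained by removing from $\C$ the rays $\chi\cdot[1,\infty)$.

\subsection{A uniform linearisation}

It is known that linearising coordinates converge to Fatou coordinates in this kind of limit \cite{Gl}, \cite{MRR}. We need uniform estimates on a large domain, and we prove them directly.

There is a real polynomial change of variable $H$ near $0$, continuous in $\e\in[0,\e_0]$, with $H(0)=0$ and $H'(0)>0$, such that $\varphi=H^{-1}\circ\Phi\circ H$ satisfies
\be\label{nf}
\varphi(x)^{-p}=e^\delta\big(x^{-p}+\alpha+\beta x^p+{\cal R}(x)\big),\qquad {\cal R}(x)=O(x^{p+1}),
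\ee
where $\alpha=(1-e^{-\delta})/\delta$ and $\beta$ is real and bounded. Indeed, for $p=2$ one first removes the non-resonant terms $x^2$ and $x^4$ from $\Phi$. In both cases the constant term in (\ref{nf}) is then positive, because $a>0$, and a dilation makes it equal to $\alpha$.

Write $\|y\|={\rm dist}(y,(2\pi/\delta)\Z)$. For a large constant $A$, and $\delta\le1/A$, put
$$
\W=\{w:\Re w>A-\|\Im w\|\},\qquad\langle w\rangle=\min({\rm dist}(w,T\Z),1/\delta),
$$
$$
\zeta=e^{-\e w},\qquad\xi=\zeta^p,\qquad Z_0=\frac{1-\xi}{\delta},\qquad Y=\log Z_0+\xi .
$$
On $\W$ we have $|\xi|\le e^\pi$ and $|Z_0|\asymp\langle w\rangle\ge A/2$. Moreover $Z_0\notin(-\infty,0]$, and we use principal branches of its powers and logarithm.

\begin{lemma}\label{lin}
If $A$ is large, there is a holomorphic $pT$-periodic function $Z$ on $\W$, real on the real axis, with $|Z-Z_0-\beta Y|\le1$, such that
$$
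\Psi=\zeta Z_0^{-1/p}(Z/Z_0)^{-1/p}\quad\hbox{satisfies}\quad\varphi(\Psi(w))=\Psi(w+\tau).
$$
\end{lemma}
\proof In this proof the constants do not depend on $A$. Write $Z=Z_0+\beta Y+\Delta$, with $\Delta$ in the unit ball of the bounded holomorphic $pT$-periodic functions on $\W$. Then $|Z-Z_0|\le C\log\langle w\rangle$ and $\Psi=O(A^{-1/p})$. Direct computation gives
$$
Z_0(w+1)-Z_0(w)=\alpha\xi,\qquad Y'=\xi^2/Z_0,\qquad Y''=O(|\xi|\langle w\rangle^{-2}).
$$
Since $\Psi^p=\xi/Z$, formula (\ref{nf}) turns the equation $\varphi(\Psi(w))^p=\Psi(w+\tau)^p$ into $\Delta(w+\tau)-\Delta(w)={\cal N}_\Delta(w)$, where
$$
{\cal N}_\Delta=\xi\,{\cal R}(\Psi)+\beta\xi^2\Big(\frac1Z-\frac1{Z_0}\Big)+\beta\big(Y'(w)-Y(w+1)+Y(w)\big).
$$
Both ${\cal N}_\Delta(w)$ and its derivative with respect to the value $\Delta(w)$ are $O(|\xi|\langle w\rangle^{-3/2})$. Furthermore
$$
\sum_{n\ge0}|\xi(w+n)|\langle w+n\rangle^{-3/2}\le C\sum_{k\in\Z}\max(A,|k|)^{-3/2}+C\sum_{n\ge0}\delta^{3/2}e^{-\delta n}\le CA^{-1/2}.
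$$
So for large $A$ the map $\Delta\mapsto-\sum_{n\ge0}{\cal N}_\Delta(\cdot+n\tau)$ is a contraction of the unit ball. Its fixed point solves the equation, and it is real by uniqueness. Finally $\varphi(\Psi(w))/\Psi(w+\tau)$ is a $p$-th root of unity close to $1$, hence equal to $1$. \qed

We now fix $A$ so large that $X=H\circ\Psi$ takes its values in $V$, and we put $B=2A+1$. Thus $\Phi(X(w))=X(w+\tau)$.

\begin{lemma}\label{entry}
There is $n_0$ such that for small $\e>0$, on each component of $U$,
$$
\Phi^{n_0}(x)=X(W(x)+\iota T)\quad\hbox{with }\iota\in\{0,p-1\}.
$$
Here $W$ is holomorphic and real on the real axis, $W$ and $W'$ are uniformly bounded, and $\Re W\ge B$. The function $v=-\omega^{n_0+\iota}W'$ satisfies $v\ge c$ on $K_*$.
\end{lemma}
\proof Let $y=(H^{-1})^{-p}$. At $\e=0$, (\ref{nf}) shows that $y\circ\Phi_*^n/n\to1$ uniformly on $K_*$. So $\Phi_*^n$ maps each component of $K_*$ to an interval of length $o(n^{-1/p})$. By Lemma \ref{dist} the convergence therefore holds uniformly on $U$. Hence $|y\circ\Phi^{n_0}-n_0|<n_0/8$ on $U$, if $n_0$ is large and then $\e$ is small.

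On the disc $|w-n_0|\le n_0/2$ we have
$$
\Psi(w+\iota T)^{-p}=w+O(\log n_0)+O(\delta n_0^2).
$$
By Rouch\'e's theorem this function takes the value $y(\Phi^{n_0}(x))$ at a unique point $W(x)$, and $|W(x)-n_0|<n_0/4$. By Cauchy's estimate its derivative there is close to $1$. Choose $\iota$ so that $\omega^\iota$ is the sign of $\Phi^{n_0}$ at the real points of the component. Then $\Phi^{n_0}=X(W+\iota T)$. On $K_*$ the sign of $X'(W+\iota T)$ is $-\omega^\iota$, so that $v=|(\Phi^{n_0})'|/|X'(W+\iota T)|\ge c$. \qed

\subsection{The quantisation rule}

For $h\in\cal H$ put
$$
M(w)=\int_0^{X(w)}\P_1h\,dx,\qquad G=-M' .
$$
All the estimates on these functions are for $\sup_{U'}|h|\le1$. On $\W$ we have $|M|\le C|\zeta|\langle w\rangle^{-1/p}$. If $\Re w\ge2A-\|\Im w\|/2$, the disc of radius $c\langle w\rangle$ about $w$ lies in $\W$. So at such points
\be\label{Gb}
|G(w)|\le C|\zeta|\langle w\rangle^{-1-1/p}.
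\ee
Decompose $G=\sum_\chi G_\chi$ with $G_\chi(w+T)=\chi\omega\,G_\chi(w)$, and likewise $M$. For $p=1$ there is only one term. For $p=2$, $G_+$ and $G_-$ are the odd and even parts of $G$ in $\zeta$. By Lemma \ref{entry},
\be\label{Qn}
\Q_{n_0+n+1}h=\omega^{n_0+n}\frac{d}{dx}M(W+\iota T+n\tau)=v\sum_\chi\chi^{n+\iota}G_\chi(W+n).
\ee
With (\ref{Gb}) this gives $\|\Q_n\|_1\le Cn^{-1-1/p}$. Hence $\Q(z)\to\Q_*(z)$ in trace norm, uniformly for $|z|\le1$. Lemma \ref{PF} applies to $\Q_*(z)$, so $D_*(z)=\det(1-\Q_*(z))$ vanishes in the closed unit disc only at $z=1$.

The Taylor series of $G_\chi$ in $\zeta$ can be written as
$$
G_\chi(w)=\delta\sum_{s\in S_\chi}\hat G_\chi(s)e^{-sw},\qquad\hat G_\chi(s)=\frac1{2\pi i}\int_{\cal C}e^{sw}G_\chi(w)\,dw ,
$$
where $\cal C$ is the path $2A-|y|/2+iy$, $|y|\le\pi/\delta$. Indeed, for $s\in S_\chi$ the integrand is $T$-periodic, and $\cal C$ covers one period. The same integral defines $\hat G_\chi(s)$ for every complex $s$, and by (\ref{Gb})
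\be\label{hatb}
|\hat G_\chi(s)|\le Ce^{2A\,\Re s}\qquad\hbox{for }|\Im s|\le\Re s/2 .
\ee
Summing (\ref{Qn}) over $n$ we obtain
\be\label{mero}
\Q(z)h=\sum_{n\le n_0}z^n\Q_nh+z^{n_0+1}v\sum_\chi\chi^\iota\,\delta\sum_{s\in S_\chi}\frac{\hat G_\chi(s)e^{-sW}}{1-\chi ze^{-s}} .
\ee
Since $\Re W\ge2A+1$, the numerators are $O(e^{-s})$. Thus $\Q(z)$ is meromorphic in $\C$, and it is bounded in trace norm on compact subsets of $\Omega$, uniformly in $\e$. By Vitali's theorem $D_*$ extends to $\Omega$, and
\be\label{vit}
D_\e\to D_*\quad\hbox{locally uniformly on }\Omega .
\ee
For type II, $D_*$ is Rugh's regularised determinant \cite{Rug}.

To see what happens on the cuts, fix $\chi$ and put $z=\chi e^t$ with $|\Im t|<1$. The function
$$
\frac{e^{-s(W-B)}}{1-e^{t-s}}-\frac{e^{-t(W-B)}}{s-t}
$$
is holomorphic in $t$. It is bounded for $s\ge0$, locally uniformly in $t$. The terms of (\ref{mero}) with the opposite sign have no poles in this strip. Therefore the singular part of $\Q$ has rank one:
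$$
\Q(\chi e^t)h=\E_th+\L_t(h)\,u_t,\qquad u_t=(\chi e^t)^{n_0+1}\chi^\iota v\,e^{-t(W-B)},
$$
\be\label{lap}
\L_t(h)=\delta\sum_{s\in S_\chi}\frac{\hat G_\chi(s)e^{-sB}}{s-t}=\int_B^\infty e^{t(w-B)}G_\chi(w)\,dw .
\ee
The integral converges for $\Re t<s_\chi$. The operator $\E_t$ is holomorphic in $t$ and locally bounded in trace norm, uniformly in $\e$.

Recall that $\adj(1-\E)=\det(1-\E)(1-\E)^{-1}$ is an entire function of the trace class operator $\E$, bounded on bounded sets \cite{Si}. The formula for a rank one perturbation gives
\be\label{rank}
D_\e(\chi e^t)=\det(1-\E_t)-\L_t(h_t),\qquad h_t=\adj(1-\E_t)u_t .
\ee
The vector $h_t$ is holomorphic in $t$ and locally bounded, uniformly in $\e$. Since $(1-\Q(\chi e^t))h_t=D_\e(\chi e^t)u_t$, we also have $h_t=\adj(1-\Q(\chi e^t))u_t$ for $t\notin S_\chi$.

\begin{proposition}\label{quant}
Fix $\chi$, and let ${\cal S}=\{t:|\Im t|<\min(1,\Re t/2)\}$. There are holomorphic functions $D_\e^+$ and $D_\e^-(t)=\overline{D_\e^+(\bar t)}$ on $\cal S$ such that the zeros of $d_\e(\chi e^t)$ in $\cal S$ are, with multiplicity, the solutions of
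\be\label{BS}
D_\e^+(t)=e^{2i\vartheta}D_\e^-(t),\qquad\vartheta=\pi(t-s_\chi)/\delta .
\ee
As $\e\to0$, $D_\e^\pm$ converges locally uniformly on $\cal S$ to a function $D_*^\pm\not\equiv0$, which equals $D_*(\chi e^t)$ for $\pm\Im t>0$.
\end{proposition}
\proof Let $b(t)=e^{-tB}\hat G_\chi(t)$, where $G$ is formed from $h=h_t$. This function is holomorphic on $\cal S$ and real on the real axis. By (\ref{hatb}) it is locally bounded, uniformly in $\e$. By (\ref{lap}) and (\ref{rank}), the poles of $D_\e(\chi e^t)$ are at most simple, with residue $\delta\,b(s)$ at $s\in S_\chi$. Hence
$$
\Xi(t)=D_\e(\chi e^t)-\pi b(t)\cot\vartheta
$$
is holomorphic on $\cal S$ and real on the real axis.

On compact sets each of its two terms is at most $C/|\Im t|$. Consider a closed disc in $\cal S$ with real centre $t_1$ and radius $\varrho$. On its boundary $|(t-t_1)^2-\varrho^2|=2\varrho|\Im t|$. The maximum principle, applied to $((t-t_1)^2-\varrho^2)\Xi(t)$, shows that $\Xi$ is locally bounded, uniformly in $\e$.

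Put $D_\e^\pm=\Xi\mp i\pi b$. Then
$$
(1-e^{2i\vartheta})\,D_\e(\chi e^t)=D_\e^+(t)-e^{2i\vartheta}D_\e^-(t).
$$
In $\cal S$ the functions $1-e^{2i\vartheta}$ and $\Pi_\e(\chi e^t)$ have the same zeros, all simple. So the first claim follows from Lemma \ref{fact}. For $\Im t>0$ we have $e^{2i\vartheta}\to0$, whence $D_\e^+(t)\to D_*(\chi e^t)$ by (\ref{vit}). Vitali's theorem gives convergence on $\cal S$. The limit is not identically zero, because $\Omega$ is connected and $D_*(0)=1$. \qed

\subsection{The spectrum near $1$ and $-1$}

\begin{proposition}\label{edge}
There is $t_0>0$ such that the following holds for small $\e$ and each $\chi$. For $1\le k\le t_0/\delta$ the function $d_\e(\chi e^t)$ has a simple real zero
$$
t_k^\chi=\begin{cases}\e\,\big(k+O(1/\log(1/k\e))\big)&\hbox{if }p=1,\\[2pt]
2\e\,\big(k+O(\sqrt{k\e})\big)&\hbox{if }p=2.\end{cases}
$$
It has no other zero in $|t|\le t_0/2$, except for a simple zero at $t=0$ when $\chi=1$.
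\end{proposition}
\proof Let $\Omega_\chi$ be the set of $t$ at distance at least $\delta/5$ from $S_\chi$.

{\sl A bound for Laplace transforms.} Let $f$ be holomorphic for $\Re w\ge B$, with $f(w+T)=\chi\omega f(w)$ and $|f|\le|\zeta|\langle w\rangle^{-5/4}$. Cauchy's theorem on a half-strip gives, for $\Re t<0$,
$$
\int_B^\infty e^{t(w-B)}f\,dw=\frac{1}{1-\chi\omega e^{\pm tT}}\int_B^{B\pm T}e^{t(w-B)}f\,dw .
$$
The right side continues the left side meromorphically. Take the sign of $\Im t$. Then the exponential has modulus at most $1$ on the path, and the last integral is $O(1)$. The denominator is bounded below at distance at least $\delta/5$ from $s_\chi+\delta\Z$. The left side has no poles in $\Re t<s_\chi$, so the maximum principle disposes of the discs centred outside $S_\chi$. Thus the transform is $O(1)$ on $\Omega_\chi$.

In particular $\|\L_t\|\le C$ on $\Omega_\chi$, by (\ref{Gb}). Use this in (\ref{rank}), and integrate by parts in (\ref{lap}). For $t\in\Omega_\chi$ with $|t|\le1/2$ we get
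\be\label{diff}
D_\e(\chi e^t)=D_\e(\chi)-t\Big(\int_B^\infty e^{t(w-B)}M_\chi(w)\,dw+O(1)\Big),
\ee
where $M$ is formed from $h=h_0$ and the integral is meromorphically continued.

{\sl The leading term.} Put $\Psi_0=\zeta Z_0^{-1/p}$, so that $\Psi_0^p=\delta/(e^{\delta w}-1)$. By Lemma \ref{lin}, $\Psi=\Psi_0(1+O(\langle w\rangle^{-1}\log\langle w\rangle))$. Taylor's formula then gives
$$
M=f_1\Psi_0+f_2\Psi_0^2+O(|\zeta|\langle w\rangle^{-5/4}),\qquad f_1=H'(0)(\P_1h_0)(0),\quad f_2=O(1).
$$
For $p=1$ the second term is absorbed in the error. For $p=2$ the first term belongs to $M_+$ and the second to $M_-$. By the previous step, the error contributes $O(1)$ to the integral in (\ref{diff}).

We claim that $|f_1|\ge c$ when $\chi=1$. In that case $h_0=\adj(1-\Q(1))v$. By Lemma \ref{PF}, $\adj(1-\Q(1))$ converges to a nonzero multiple of the operator $h\mapsto{\bf h}_*\int_{K_*}h$. The claim follows because $v\ge c$ and ${\bf h}_*>0$ on $K_*$.

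Let $\psi=\Gamma'/\Gamma$, and put
$$
E_1(t)=\log\frac1\delta-\psi\Big(1-\frac t\delta\Big),\qquad
E_2(t)=\sqrt{\frac\pi\delta}\;\frac{\Gamma(\frac12-\frac t\delta)}{\Gamma(1-\frac t\delta)} .
$$
Gauss's integral for $\psi$ and Euler's beta integral give, for $|t|\le1/2$,
$$
\int_B^\infty\frac{\delta\,e^{tw}}{e^{\delta w}-1}\,dw=E_1(t)+O(1),\qquad
\int_B^\infty\frac{\sqrt\delta\,e^{tw}}{\sqrt{e^{\delta w}-1}}\,dw=E_2(t)+O(1).
$$
Let $\N=\{1,2,\dots\}$. By the reflection formula and Stirling's formula,
\begin{align*}
E_1(t)&=-\log(\delta+|t|)+O(1)&&\hbox{if }{\rm dist}(t,\delta\N)\ge\delta/5,\\
|E_2(t)|&\asymp(\delta+|t|)^{-1/2}\min\big(1,{\rm dist}(t/\delta,\N)\big)&&\hbox{if }t\in\Omega_+,\ p=2 .
\end{align*}
Since $D_\e(1)=0$, formula (\ref{diff}) becomes
\be\label{plus}
E(t):=t^{-1}e^{tB}D_\e(e^t)=-f_1E_p(t)+O(1)\qquad(t\in\Omega_+),
\ee
\be\label{minus}
D_\e(-e^t)=D_\e(-1)+O\big(|t\log(\delta+|t|)|\big)\qquad(t\in\Omega_-,\ p=2).
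\ee
Here $D_\e(-1)\to D_*(-1)\ne0$.

{\sl Location of the zeros.} Take $t_0$ small and work in $|t|\le2t_0$. All the discs below have radius $\delta/5$. By Lemma \ref{fact}, the zeros of $d_\e(\chi e^t)$ in $\Omega_\chi$ are those of $D_\e(\chi e^t)$. In the disc about $s\in S_\chi$ they are those of $(t-s)D_\e(\chi e^t)$.

Let $p=1$. By (\ref{plus}), $E$ has no zero in $\Omega_+$. On the boundary of the disc about $s=k\e$, and hence inside it,
$$
(t-s)E(t)=-f_1\log(1/s)\,(t-s)+O(\e).
$$
So the disc contains exactly one zero, at distance $O(\e/\log(1/s))$ from $s$.

Let $p=2$ and $\chi=1$. Outside the discs about the points of $\frac\delta2\N$, the term $f_1E_2$ dominates the error in (\ref{plus}), and there is no zero of $E$. The function $E_2$ has simple poles on $S_+$, simple zeros on $\delta\N$, and no other zeros or poles. By Rouch\'e's theorem $d_\e(e^t)$ has no zero in the discs about $S_+$, and exactly one in the disc about each $k\delta$. At this zero $E_2=O(1)$, so its distance from $k\delta$ is $O(\delta\sqrt{k\delta})$.

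Let $p=2$ and $\chi=-1$. By (\ref{minus}) there is no zero in $\Omega_-$. In the disc about $s=k\delta$,
$$
(t-s)D_\e(-e^t)=D_\e(-1)(t-s)+O(\delta s\log(1/s)).
$$
So the disc contains exactly one zero, at distance $O(\delta\sqrt s)$ from $s$.

Each of these zeros is alone in a disc symmetric about the real axis, and is therefore real. Finally $E(0)\ne0$, so for $\chi=1$ the zero at $t=0$ is simple. \qed

\subsection{The whole spectrum}

Let $\Sigma_*=\{1/z:z\in\Omega,\ D_*(z)=0\}$. We can now state the main result for types II and III.

\begin{theorem}\label{T2}
Let the family be of type II or III and satisfy {\rm(H)}.
\begin{enumerate}
\item The set $\Sigma_*$ lies in the open unit disc and can accumulate only at $0$. As $\e\to0$, the set formed by $0$ and the resonances converges to $\Sigma\cup\Sigma_*$ in the Hausdorff metric.
\item For every $R>0$, the number of resonances with $|\lambda|\ge e^{-R}$ is $R/\e+O(1)$. All but $O(1)$ of them are real and simple. The implied constants depend on $R$.
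\item Fix $\chi$. The zeros of $D_*^+$ in $(0,\infty)$ are isolated. Any compact subinterval of $(0,\infty)$ which avoids them has a fixed complex neighbourhood in which, for small $\e$, the resonances $\chi e^{-t}$ are real and simple. They are exactly the solutions of
$$
t=s_\chi+\delta\Big(k+\frac1\pi\arg D_\e^+(t)\Big),\qquad k\in\Z ,
$$
and $D_\e^+\to D_*^+$ uniformly there.
\item The resonances of modulus at least $1-c$ are simple. Apart from $1$, they are among the numbers $\chi\exp(-t_k^\chi)$ of Proposition \ref{edge}. In particular
$$
g_\e=\e\,\big(1+O(1/\log(1/\e))\big)\ \hbox{ for type II},\qquad
g_\e=2\e\,\big(1+O(\sqrt\e)\big)\ \hbox{ for type III}.
$$
\end{enumerate}
\end{theorem}
\proof We first solve (\ref{BS}) near a point $t_*>0$. Let $\nu\ge0$ be the order of the zero of $D_*^+$ at $t_*$. Choose a closed square in $\cal S$, centred at $t_*$, in a neighbourhood of which $D_*^\pm$ have no other zero. By Hurwitz's theorem, near the square we can write $D_\e^+=Pe^\gamma$. Here $P$ is a monic polynomial of degree $\nu$ whose roots tend to $t_*$, and $\gamma$ is uniformly bounded. Write $f^\dagger(t)=\overline{f(\bar t)}$. Equation (\ref{BS}) becomes
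\be\label{PP}
P-e^{2i\Theta}P^\dagger=0,\qquad\Theta=\vartheta+\tfrac i2(\gamma-\gamma^\dagger).
\ee
The function $\delta\Theta/\pi$ equals $t+O(\delta)$ and has derivative $1+O(\delta)$. So $\Theta$ is univalent on a fixed neighbourhood of the square, and it is real exactly on the real axis. If $\nu=0$, then (\ref{PP}) says that $\Theta\in\pi\Z$. This proves (3).

For general $\nu$, move the sides of the square by $O(\delta)$, so that $\Theta$ maps the new domain onto a rectangle whose vertical sides lie on lines $\Re\Theta\in\pi/2+\pi\Z$. On its boundary $|e^{2i\Theta}|\le C|1-e^{2i\Theta}|$ and $P^\dagger/P\to1$. By Rouch\'e's theorem, (\ref{PP}) has as many solutions in the domain as $P\cdot(1-e^{2i\Theta})$ has zeros. This number is $l/\delta+O(1)$, where $l$ is the side of the square.

Let $P_1$ be the product of the linear factors of $P$ with non-real roots. A real $t$ solves (\ref{PP}) whenever $\Theta-\arg P_1\in\pi\Z$, and the total variation of $\arg P_1$ on the real axis is at most $\nu\pi$. So each real subinterval of length $l'$ contains at least $l'/\delta-C$ distinct solutions. Comparing with the total number, we see that all but $O(1)$ solutions are real and simple, and that each such subinterval contains $l'/\delta+O(1)$ of them.

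The disc $|z|\le e^R$ is covered by sets of three kinds:
\begin{itemize}
\item the neighbourhoods of the points $\chi$ given by Proposition \ref{edge};
\item the images under $t\mapsto\chi e^t$ of finitely many such domains;
\item a compact subset of $\Omega$, which by (\ref{vit}) contains $O(1)$ zeros of $d_\e$.
\end{itemize}
Each of the $p$ cuts therefore carries $R/\delta+O(1)$ zeros, and (2) follows.

We saw that $D_*$ has no zero in the closed unit disc other than $1$, so $\Sigma_*$ lies in the open disc. The zeros of $D_*$ cannot accumulate in $\Omega$. They cannot accumulate at an interior point of a cut, because $D_*$ continues across it from either side as $D_*^\pm$. Near the endpoint $\chi$, Proposition \ref{edge} shows that $D_\e$ has no zero off the cut. By Hurwitz's theorem the same is true of $D_*$. Thus $\Sigma_*$ can accumulate only at $0$.

By (\ref{vit}) and Hurwitz's theorem, the limit points of the resonances outside $\Sigma$ are exactly the points of $\Sigma_*$, and each of these is approached as $\e\to0$. By the count on subintervals, so is each point of $\Sigma$. This proves (1).

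Finally, by (1), a resonance of modulus at least $1-c$ lies in one of the neighbourhoods of Proposition \ref{edge}, if $c$ and $\e$ are small. This gives (4). \qed

\begin{remark}\rm
Rugh's theorem \cite{Rug} covers more general weights and tangencies, but it allows the eigenvalues of the intermittent map to accumulate at $1$. Part (1) excludes this for the maps considered here. The quotient $D_*^+/D_*^-$ plays the role of a scattering matrix, and its modulus on the real axis is $1$ because $F_\e$ is real. This is what makes almost all the resonances real. There is an analogy with the accumulation of Laplace eigenvalues on a hyperbolic surface when a closed geodesic is pinched \cite{JZ}, where reality comes from self-adjointness.
\end{remark}

\end{document}
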